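\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[On the recognition of coordinates]
{On the recognition of coordinates of free associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent {\bf Abstract.}
We prove that for every field $F$ and every $n\ge 7$ no algorithm decides whether an element of $F\langle x_1,\dots,x_n\rangle$ is a coordinate, even if its abelianization is $x_1$. The automorphic equivalence problem ($n\ge7$) and the conjugacy problem for automorphisms ($n\ge 8$) are undecidable as well. In characteristic $0$ the coordinates on an affine line of polynomials can form any recursively enumerable set of natural numbers, and in large rank this happens already in degree three. Degree two behaves in the opposite way: we prove that every quadratic automorphism of a free associative algebra is tame.

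\section{\bf Introduction and main results}

\noindent Let $A_n=F\langle x_1,\dots,x_n\rangle$ be the free associative algebra over a field $F$. A \emph{coordinate}, or primitive element, is the image of $x_1$ under an automorphism of $A_n$. An automorphism is \emph{elementary} if it fixes all variables but one, and replaces that one by a nonzero scalar multiple of itself plus a polynomial in the others. Products of elementary automorphisms are \emph{tame}, and they take $x_1$ to \emph{tame coordinates}.

All automorphisms of $A_2$ are tame, by Makar-Limanov \cite{ML} and Czerniakiewicz \cite{Cz}. In characteristic $0$ the Anick automorphism of $A_3$ is wild, by Umirbaev \cite{U2}. Belov-Kanel and Yu \cite{BY1,BY2} studied the automorphisms of $F\langle x,y,z\rangle$ fixing $z$ by an effective process controlled by degree estimates, and showed that the Nagata coordinates do not lift to coordinates of such automorphisms. To treat arbitrary lifts in this way, one needs to know which elements of $A_n$ are coordinates. This leads to

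\medskip

\noindent {\bf The Recognition Problem.} Is there an algorithm which decides whether a given element of $A_n$ is a coordinate? More generally, is there one which decides whether two given elements differ by an automorphism?

\medskip

\noindent For free groups both answers are positive in every rank, by Whitehead \cite{W}. For $A_2$, Shpilrain and Yu \cite{ShY} gave an algorithm for the first question in characteristic $0$. Drensky and Yu \cite{DY1} gave one for the second over algebraically closed constructive fields. They also recognized the $z$-tame coordinates of $F\langle x,y,z\rangle$ \cite{DY2}. Automorphisms themselves are detected in every rank by their Jacobian matrices \cite{DL,Sch}; see also Yagzhev \cite{Y}, and \cite{MSY} for background. To our knowledge the Recognition Problem has been open for every $n\ge3$.

We answer it negatively for all $n\ge 7$. A \emph{T-ideal} of $A_n$ is an ideal stable under all endomorphisms. We call $f$ a \emph{tame coordinate modulo $T$} if $\theta(f)-x_1\in T$ for some tame automorphism $\theta$. A \emph{lift of $x_1$} is an element of $A_n$ whose abelianization is $x_1$.

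\begin{theorem}\label{main}
Let $F$ be any field and $n\ge7$. No algorithm decides whether a given polynomial with integer coefficients is a coordinate of $A_n$, and none decides whether it is a tame coordinate. Both problems remain undecidable for lifts of $x_1$ which are tame coordinates modulo every nonzero T-ideal.
\end{theorem}

\noindent In particular, coordinates cannot be detected by passing to generic matrices of all sizes. Theorem \ref{main} rests on the following reduction. All algebras are unital, and the zero algebra is allowed.

\begin{theorem}[on reduction]\label{reduction}
To every finite presentation $P$ of an $F$-algebra $S$ one can attach an explicit element $f_P\in A_7$ such that, for each $n\ge7$, the following are equivalent:
\begin{itemize}
\item[(a)] $S=0$;
\item[(b)] $f_P$ is a tame coordinate of $A_n$;
\item[(c)] $f_P$ is a coordinate of $A_n$;
\item[(d)] $A_n/(f_P)$ is a free associative algebra.
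\end{itemize}
If $P$ has integer coefficients, then $f_P$ has integer coefficients, does not depend on $F$, and is computable from $P$.
\end{theorem}

\begin{corollary}\label{problems}
Over any field the following problems, with inputs having integer coefficients, are undecidable:
\begin{itemize}
\item[(i)] for $n\ge7$, whether two elements of $A_n$ differ by an automorphism;
\item[(ii)] for $n\ge7$, whether a one-relator algebra $A_n/(f)$ is free;
\item[(iii)] for $n\ge8$, whether an elementary automorphism is conjugate in $\operatorname{Aut}A_n$ to the linear automorphism $x_n\mapsto x_n+x_1$.
\end{itemize}
\end{corollary}

\begin{proof}
Condition (a) is undecidable (see Lemma \ref{word}), so (i) and (ii) follow at once. For (iii), let $\varepsilon$ be the elementary automorphism $x_n\mapsto x_n+f_P$. If $S=0$, some automorphism of $A_{n-1}$ takes $f_P$ to $x_1$. Its extension fixing $x_n$ conjugates $\varepsilon$ to $x_n\mapsto x_n+x_1$.

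Conversely, the quotient of $A_n$ by the ideal generated by all $\varphi(g)-g$, $g\in A_n$, depends up to isomorphism only on the conjugacy class of $\varphi$. It is $A_n/(f_P)$ for $\varepsilon$, and $A_{n-1}$ for the linear automorphism. So conjugacy implies (d).
\end{proof}

\noindent In characteristic $0$ it is enough to vary one parameter. Put $\mathbb N=\{0,1,2,\dots\}$.

\begin{theorem}[on lines of polynomials]\label{line}
Let $E\subseteq\mathbb N$ be recursively enumerable. There are $f_0,f_1\in\mathbb Z\langle x_1,\dots,x_7\rangle$ such that, for every field $F$ of characteristic $0$, every $n\ge7$ and every $\alpha\in F$,
$$f_0+\alpha f_1\ \text{ is a coordinate of }A_n\quad\Longleftrightarrow\quad\alpha\in E.$$
If $7$ is replaced by a large enough number depending on $E$, then $f_0$ and $f_1$ can be chosen of degree at most $3$.
\end{theorem}

\noindent Thus the degree of a coordinate gives no control, computable or not, over the automorphisms which contain it.

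\begin{corollary}\label{nobound}
Let $\operatorname{char}F=0$ and $n\ge7$. There is a number $d$ such that, for every $N$, some coordinate of $A_n$ of degree at most $d$ is not a component of any automorphism $\varphi$ with $\deg\varphi\le N$ and $\deg\varphi^{-1}\le N$.
\end{corollary}

\begin{proof}
Take $E=\mathbb N$. Consider the set of $\alpha\in\overline F$ for which $f_0+\alpha f_1$ is a component of such an automorphism over the algebraic closure $\overline F$. It is a finite union of projections of affine varieties, hence finite or cofinite. It is contained in $\mathbb N$, so it is finite.
\end{proof}

\noindent Our last result is positive and holds in all ranks. It is the free associative version of Rusek's conjecture \cite{R} on quadratic polynomial automorphisms.

\begin{theorem}[on quadratic automorphisms]\label{quadratic}
For every field $F$ and every $n$, each automorphism $(f_1,\dots,f_n)$ of $A_n$ with all $\deg f_i\le2$ is tame.
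\end{theorem}

\noindent The bound $2$ is sharp, since the Anick automorphism is cubic. The bound $3$ in Theorem \ref{line} is sharp too, since quadratic coordinates are recognized by linear algebra (Remark \ref{quadcoord}). We do not settle the Recognition Problem for $3\le n\le6$, nor the General Lifting Problem of \cite{BY1}.

\begin{remark}
Several ingredients have earlier sources. Our encoding of an algebra as a bimodule over a free algebra is modelled on Mihailova's construction for direct products of free groups \cite{Mi}. Undecidability of membership in subalgebras of free algebras is due to Umirbaev \cite{U1}. The use of one spare variable is the standard way to complete a unimodular row; compare Smith \cite{Sm}. Markov-type undecidability theorems for associative algebras go back to Bokut' \cite{Bo}. Manolescu and Rozenblyum \cite{MR} recently proved that stable tame isomorphism of semifree differential graded algebras is undecidable. Diophantine equations were encoded in finitely presented algebras by Anick \cite{A}.
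\end{remark}

\section{\bf Proofs}

\noindent We first turn a presentation into a single polynomial. The commutators in it allow a relation to be applied at any place in a word.

\begin{lemma}[on encoding]\label{encoding}
Let $K$ be $\mathbb Z$ or a field, let $B=K\langle g_1,\dots,g_m\rangle$ with $m\ge1$, and let $\mathfrak r$ be the ideal of $B$ generated by $r_1,\dots,r_l$. Let $A$ be a free $K$-algebra whose free generators include $g_1,\dots,g_m$, $y_1,\dots,y_m$, $z_1,\dots,z_l$ and $t$. Put
$$f=\sum_{j=1}^m[g_j,y_j]+\sum_{i=1}^l r_iz_i .$$

\noindent a) If $\tau\in B$ and $1-\tau\in\mathfrak r$, then some tame automorphism of $A$ takes $f$ to $t-\tau(t-f)$.

\noindent b) If $K$ is a field and $A/(f)$ is a free algebra, then $\mathfrak r=B$.
\end{lemma}

\begin{proof}
a) Let $M$ be the span of the elements $ptq$ with $p,q\in B$. The identity
$$[p_1p_2,h]=[p_1,p_2h]+[p_2,hp_1]$$
shows, by induction on the length of words, that $[p,h]\in\sum_j[g_j,M]$ for all $p\in B$ and $h\in M$. Now $1-\tau$ is a sum of terms $pr_iq$, and
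$$pr_iqt=[p,r_iqt]+r_i(qtp).$$
Hence there are $\xi_j,\zeta_i\in M$ with
$$(1-\tau)t=\sum_j[g_j,\xi_j]+\sum_ir_i\zeta_i.$$
The automorphism $y_j\mapsto y_j+\xi_j$, $z_i\mapsto z_i+\zeta_i$ is a product of $m+l$ elementary ones, and it takes $f$ to $f+(1-\tau)t$. Since $f$ does not involve $t$, we may next apply the elementary automorphism $t\mapsto t-f$. The result is $f+(1-\tau)(t-f)=t-\tau(t-f)$.

\smallskip

b) Put $J=(f)$. Since $A/J$ is free, the projection $A/J^2\to A/J$ has a section which is an algebra homomorphism. Subtract the composite $A\to A/J\to A/J^2$ from the natural map $A\to A/J^2$. As $J/J^2$ has square zero, the difference is a derivation $A\to J/J^2$. It takes $f$ to the class of $f$.

Let $I$ be the ideal generated by all free generators other than the $g_j$. Then $A/I=B$, and $I/I^2$ is the free $B$-bimodule on those generators. We have $J\subseteq I$, and the image of $J$ in $I/I^2$ is the subbimodule $BfB$ generated by $f$. Composing with $J/J^2\to I/I^2$, we get a derivation $\delta:A\to BfB$ with $\delta(f)=f$. The variables $y_j,z_i$ act as zero on $I/I^2$, so the Leibniz rule gives
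\begin{equation}\label{split}
f=\sum_j[g_j,\delta(y_j)]+\sum_ir_i\,\delta(z_i)\qquad\text{in }BfB.
\end{equation}

The map $B\otimes B\to BfB$, $p\otimes q\mapsto pfq$, is injective. Indeed, its $y_1$-component is $p\otimes q\mapsto pg_1\otimes q-p\otimes g_1q$, and this is injective, as one sees from the terms of highest degree in the first factor. So there is a well-defined linear map
$$\lambda:BfB\to B,\qquad \lambda(pfq)=qp .$$
It kills $[g_j,pfq]$, and it takes $r_ipfq$ to $qr_ip\in\mathfrak r$. Applying $\lambda$ to \eqref{split} gives $1\in\mathfrak r$.
\end{proof}

\noindent To reach rank $7=2\cdot2+2+1$, we pass to two generators and two relations. The first relation provides orthogonal idempotents. These split the second relation into as many relations as we need.

\medskip

\noindent {\bf Definition.} Let $K$ be $\mathbb Z$ or a field, and let $S$ have the presentation
$$P=\langle g_1,\dots,g_m\mid\rho_1,\dots,\rho_l\rangle$$
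over $K$. Put $N=\max(3,m,l+1)$. Define $\pi_1,\dots,\pi_N\in\mathbb Z[a]$ by
$$\pi_1=a,\qquad\pi_{i+1}=1+\pi_1\cdots\pi_i.$$
They are monic, nonconstant and pairwise comaximal. By the Chinese remainder theorem we can compute $e_1,\dots,e_N\in\mathbb Z[a]$ with $e_i\equiv\delta_{ij}\pmod{\pi_j}$. Reading indices modulo $N$, define in $\mathbb Z\langle a,b\rangle$
\begin{gather*}
b_{ij}=e_ibe_j,\qquad u_1=v_1=e_1,\\
u_{i+1}=u_ib_{i,i+1},\qquad v_{i+1}=b_{i+1,i}v_i\qquad(1\le i<N),\\
G_i=u_ibv_i\qquad(1\le i\le m).
\end{gather*}
Finally put
\begin{equation}\label{r2}
\begin{split}
r_1&=\pi_1\cdots\pi_N,\\
r_2&=\sum_{i=1}^N(b_{i,i+1}b_{i+1,i}-e_i)+\sum_{j=1}^le_1\,\rho_j(G_1,\dots,G_m)\,u_{j+1},
\end{split}
\end{equation}
and $\widehat S=K\langle a,b\rangle/(r_1,r_2)$.

\begin{lemma}[on two relations]\label{two}
a) Every nonzero quotient $Q$ of $\widehat S$ is noncommutative. The idempotent $e_1$ is nonzero in $Q$, and there is a unital homomorphism $S\to e_1Qe_1$.

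\noindent b) If $K$ is a field and $S\ne0$, then $\widehat S\ne0$.
\end{lemma}

\begin{proof}
a) Since $r_1=0$ in $Q$, the $e_i$ are orthogonal idempotents of $Q$ with sum $1$. Also $u_i\in e_1Qe_i$, $v_i\in e_iQe_1$ and $G_i\in e_1Qe_1$. In $r_2$, the $i$-th term of the first sum lies in $e_iQe_i$, and the $j$-th term of the second lies in $e_1Qe_{j+1}$. These are distinct summands of the direct sum $Q=\bigoplus e_iQe_j$. Hence every term vanishes:
$$b_{i,i+1}b_{i+1,i}=e_i,\qquad e_1\rho_j(G_1,\dots,G_m)u_{j+1}=0.$$

The first relations give $u_iv_i=e_1$ by induction on $i$. Multiplying the second ones by $v_{j+1}$ on the right gives $e_1\rho_j(G_1,\dots,G_m)e_1=0$. Thus $g_i\mapsto G_i$ defines a unital homomorphism $S\to e_1Qe_1$.

If $e_{i+1}=0$, then $e_i=b_{i,i+1}b_{i+1,i}=0$. The indices are cyclic, so $e_1=0$ would force all $e_i=0$ and $Q=0$. If $Q$ were commutative, then $b_{12}=0$, whence $e_1=0$.

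\smallskip

b) Choose a root $\lambda_i\in\overline K$ of each $\pi_i$. In the nonzero algebra $M_N(\overline K\otimes S)$, with matrix units $E_{ij}$, put
$$a=\sum_{i=1}^N\lambda_iE_{ii},\qquad b=\sum_{i=1}^N(E_{i,i+1}+E_{i+1,i})+\sum_{i=1}^mg_iE_{ii}.$$
Then $e_i=E_{ii}$, $b_{i,i+1}=E_{i,i+1}$ and $b_{i+1,i}=E_{i+1,i}$. Therefore $u_i=E_{1i}$, $v_i=E_{i1}$ and $G_i=g_iE_{11}$. Both $r_1$ and $r_2$ vanish.
\end{proof}

\noindent The next two lemmas supply the presentations to be encoded. By the theorem of Markov and Post \cite{Mar,Po}, there is a finitely presented monoid $\Pi$ with undecidable word problem. Fix one.

\begin{lemma}[on the word problem]\label{word}
From words $u,v$ in the generators of $\Pi$ one can compute a finite presentation $P_{u,v}$ with integer coefficients such that, over every field $F$, the algebra $S_{u,v}$ it presents has the following properties:

\noindent a) $S_{u,v}=0$ if and only if $u=v$ in $\Pi$;

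\noindent b) no nonzero quotient of $S_{u,v}$ satisfies a polynomial identity.
\end{lemma}

\begin{proof}
Add to the presentation of $\Pi$ the generators $p,q,s_1,s_2,s_1^*,s_2^*$ and the relations
$$p(u-v)q=1,\qquad s_i^*s_j=\delta_{ij}.$$
If $u=v$ in $\Pi$, then $1=0$. Otherwise let $V$ be the direct sum of countably many copies of the left module $F[\Pi]$. It has countably infinite dimension, and $u-v$ acts on it with infinite rank. Let $q$ map $V$ isomorphically onto a complement of $\ker(u-v)$, and let $p$ be a left inverse of the injective operator $(u-v)q$. An isomorphism $V\cong V\oplus V$ provides $s_i$ and $s_i^*$. So $S_{u,v}$ has a nonzero module, which proves a).

We have $s_2^*(s_1^*)^js_1^is_2=\delta_{ij}$ for $i,j\ge0$. Hence in any nonzero quotient the elements $s_1^is_2s_2^*(s_1^*)^j$ are nonzero matrix units. The quotient therefore contains matrix algebras of all sizes, and these have no multilinear identity in common. This proves b).
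\end{proof}

\begin{lemma}[on Diophantine sets]\label{dioph}
Let $E\subseteq\mathbb N$ be recursively enumerable. There is a finite presentation with relators $\rho_j+\alpha\rho_j'$, where $\rho_j,\rho_j'$ have integer coefficients and degree at most $2$, with the following property. For every field $F$ of characteristic $0$ and every $\alpha\in F$, the presented algebra is zero if and only if $\alpha\in E$.
\end{lemma}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is an integer polynomial $D$ in $k+1$ variables such that $E$ is the set of first entries $\nu_0$ of the zeros $\nu=(\nu_0,\dots,\nu_k)\in\mathbb N^{k+1}$ of $D$. Write each monomial of $D$ as a word, in any order. Take generators $h_i,s_i,s_i^*$ $(0\le i\le k)$ and $v,v^*,p,q$, with relations
\begin{gather*}
s_i^*s_i=v^*v=1,\qquad h_iv=0,\qquad h_is_j=s_j(h_i+\delta_{ij}),\\
p(h_0-\alpha)+qD(h_0,\dots,h_k)=1.
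\end{gather*}
The element $v_\nu=s_0^{\nu_0}\cdots s_k^{\nu_k}v$ is left invertible, and $h_iv_\nu=\nu_iv_\nu$. If $\alpha\in E$, choose a zero $\nu$ of $D$ with $\nu_0=\alpha$. Multiplying the last relation by $v_\nu$ on the right gives $v_\nu=0$, so $1=0$.

Suppose $\alpha\notin E$. Let $V=\bigoplus_{\nu\in\mathbb N^{k+1}}V_\nu$, where each $V_\nu$ has countably infinite dimension. Let $h_i$ act on $V_\nu$ as the scalar $\nu_i$. Let $s_i$ map each $V_\nu$ isomorphically onto the summand whose $i$-th index is larger by one, and let $v$ map $V$ isomorphically onto $V_0$. Take left inverses for $s_i^*$ and $v^*$. For each $\nu$, one of the scalars $\nu_0-\alpha$ and $D(\nu)$ is nonzero. So $p$ and $q$ can be chosen scalar on each $V_\nu$ so that the last relation holds. Thus the algebra is nonzero.

Finally, introduce a new generator for each initial subword of length at least $2$ of a word in $qD$, together with the quadratic relation which defines it. This makes all relators quadratic and does not change the algebra.
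\end{proof}

\noindent We now prepare the proof of Theorem \ref{quadratic}. We use three standard consequences of Cohn's weak algorithm \cite[Chapter 2]{C} for a free associative $F$-algebra $B$.
\begin{itemize}
\item[(C1)] A column over $B$ can be reduced, by left multiplication by elementary and permutation matrices, to a column whose nonzero entries come first and are left linearly independent over $B$.
\item[(C2)] Every invertible matrix over $B$ is a product of elementary matrices and diagonal matrices over $F$.
\item[(C3)] A square matrix over $B$ with a one-sided inverse is invertible.
\end{itemize}

For two systems of free generators of $A_n$, written as rows, we write $Y\sim Y'$ if one is obtained from the other by a sequence of elementary transformations. By (C2), for a system $(Z,\xi)$ with $\xi$ of length $r$ and $B=F\langle Z\rangle$,
\begin{equation}\label{linear}
(Z,\xi)\sim(Z,\xi g+d)\qquad\text{for all }g\in GL_r(B),\ d\in B^r.
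\end{equation}

Put $X=(x_1,\dots,x_n)$. Until the end of this section, fix an automorphism of the form
\begin{equation}\label{normal}
\Phi(X)=X-\sum_{i=1}^nx_i\,XL_i,\qquad L_i\in M_n(F).
\end{equation}
For a row $c$ over an $F$-algebra, let $R(c)$ be the matrix whose $i$-th row is $cL_i$, and put $C(c)=1-R(c)$. For $c\in A_n^n$, direct expansion gives
\begin{equation}\label{diff}
\Phi(X)-\Phi(c)=(X-c)C(c)-\sum_ix_i(X-c)L_i .
\end{equation}

\begin{lemma}[on nilpotency]\label{nilp}
Let $B$ be a free $F$-algebra and $c\in B^n$. Then $C=C(c)$ is invertible over $B$, and all sufficiently long products $L_{i_1}C^{-1}\cdots L_{i_k}C^{-1}$ vanish.
\end{lemma}

\begin{proof}
For every $F$-algebra $\Lambda$, evaluation of $\Phi$ is a bijection of $\Lambda^n$. Take the triangular algebra
$$\Lambda=\begin{pmatrix}A_n&A_n\otimes B\\0&B\end{pmatrix}.$$
Then $\Phi$ maps the row with diagonal parts $X,c$ and corner $\Delta\in A_n\otimes B^n$ to the row with diagonal parts $\Phi(X),\Phi(c)$ and corner
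$$T\Delta=\Delta C-\sum_ix_i\Delta L_i .$$
Since $\Phi$ is injective on $A_n^n$ and on $B^n$, the map $T$ is surjective.

For $e\in B^n$, solve $T\Delta=1\otimes e$, and write $\Delta=\sum_\omega\omega\otimes\Delta_\omega$ as a finite sum over words $\omega$. Comparing coefficients gives
$$\Delta_1C=e,\qquad\Delta_{x_i\omega}C=\Delta_\omega L_i .$$
The first equation is solvable for all $e$, so $C$ is invertible by (C3). The second then gives
$$\Delta_{x_{i_k}\cdots x_{i_1}}=eC^{-1}L_{i_1}C^{-1}\cdots L_{i_k}C^{-1}.$$
This vanishes for large $k$. Let $e$ run over the standard basis of $B^n$.
\end{proof}

\noindent The idea is to make the variables common to $X$ and $\Phi(X)$ one at a time. The degrees grow during this process, but the common variables enter only as coefficients on the right.

\medskip

\noindent {\bf Definition.} A \emph{stage of size $r$} consists of rows $Z,\xi,\eta$ over $A_n$, of lengths $n-r,r,r$, and of a row $c$, an $r\times n$ matrix $W$ and $r\times r$ matrices $N_1,\dots,N_n$ over $B=F\langle Z\rangle$, such that, with $C=C(c)$:
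\begin{itemize}
\item[(S1)] $(Z,\xi)\sim X$ and $(Z,\eta)\sim\Phi(X)$;
\item[(S2)] $X=c+\xi W$, and $W$ has a right inverse over $B$;
\item[(S3)] $\Phi(X)=\Phi(c)+\eta WC$, and $WL_i=N_iWC$ for all $i$.
\end{itemize}

\begin{lemma}[on freezing a variable]\label{freeze}
If there is a stage of size $r\ge1$, then there is a stage of size $r-1$.
\end{lemma}

\begin{proof}
By (S1) the algebra $B$ is free. So $C$ is invertible by Lemma \ref{nilp}, and $WC$ has a right inverse. Substitute (S2) and (S3) in \eqref{diff} and cancel $WC$. This gives
\begin{equation}\label{eta}
\eta=\xi-\sum_ix_i\,\xi N_i .
\end{equation}

\emph{Step 1: a common variable.} From $N_iW=WL_iC^{-1}$ we get
$$N_{i_1}\cdots N_{i_k}W=WL_{i_1}C^{-1}\cdots L_{i_k}C^{-1}.$$
By Lemma \ref{nilp} and (S2), all long products of the $N_i$ vanish. Take a nonzero product of maximal length, possibly the empty product, and a nonzero column $v$ of it. Then $N_iv=0$ for all $i$.

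By (C1), choose $g\in GL_r(B)$ such that the nonzero entries of $g^{-1}v$ come first and are left linearly independent. Since $(N_ig)(g^{-1}v)=0$, the first column of each $N_ig$ is zero. Replace $\xi,\eta,W,N_i$ by
$$\xi g,\quad\eta g,\quad g^{-1}W,\quad g^{-1}N_ig.$$
By \eqref{linear} this is again a stage, and now every $N_i$ has zero first column. By \eqref{eta}, the rows $\xi$ and $\eta$ have the same first entry $z$. Write
$$\xi=(z,\xi'),\quad\eta=(z,\eta''),\quad W=\begin{pmatrix}w\\W'\end{pmatrix},\quad N_i=\begin{pmatrix}0&\nu_i\\0&U_i\end{pmatrix}.$$
Then (S3) gives
\begin{equation}\label{rows}
wL_i=\nu_iW'C,\qquad W'L_i=U_iW'C.
\end{equation}

\emph{Step 2: the new stage.} Put
$$Z'=(Z,z),\quad B'=F\langle Z'\rangle,\quad c'=c+zw,\quad C'=C(c').$$
Then $X=c'+\xi'W'$, and $W'$ has a right inverse. This is (S2). If $r=1$, all the conditions now hold, so assume $r>1$.

Let $Y$ be the $n\times(r-1)$ matrix over $B'$ whose $i$-th row is $z\nu_i$. By \eqref{rows} we have $R(zw)=YW'C$. Hence
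$$W'C'=W'C-W'R(zw)=HW'C,\qquad\text{where }H=1-W'Y.$$
The algebra $B'$ is free, so $C'$ is invertible by Lemma \ref{nilp}. Thus $W'C'$ has a right inverse, and therefore so does the square matrix $H$. By (C3), $H\in GL_{r-1}(B')$. Put
$$N_i'=U_iH^{-1},\qquad\eta'=\xi'-\sum_ix_i\,\xi'N_i'.$$
Then $W'L_i=N_i'W'C'$ by \eqref{rows}. Formula \eqref{diff} with $c'$ in place of $c$ gives $\Phi(X)=\Phi(c')+\eta'W'C'$. This is (S3).

It remains to check (S1). Comparing the old and new expressions for $\Phi(X)$ gives
$$(\eta''-\eta'H)W'C=\Phi(c')-\Phi(c)-zwC.$$
The right side is a row over $B'$, and $W'C$ has a right inverse over $B$. So $\eta''=\eta'H+d$ for a row $d$ over $B'$. By \eqref{linear},
$$(Z',\eta')\sim(Z',\eta'')=(Z,\eta)\sim\Phi(X).$$
Finally, $(Z',\xi')=(Z,\xi)\sim X$.
\end{proof}

\section{\bf Proofs of the main theorems}

\noindent {\bf Proof of Theorem \ref{reduction}.}
Rename $x_1,\dots,x_7$ as $t,a,b,y_1,y_2,z_1,z_2$. With $r_1,r_2$ as in \eqref{r2}, put
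$$f_P=[a,y_1]+[b,y_2]+r_1z_1+r_2z_2 .$$
The assertions about integer coefficients are clear from the construction.

If $S=0$, then $\widehat S=0$ by Lemma \ref{two} a). Lemma \ref{encoding} a), with $\tau=0$, then gives a tame automorphism taking $f_P$ to $x_1$. So (a) implies (b). Clearly (b) implies (c), and (c) implies (d). If (d) holds, then $\widehat S=0$ by Lemma \ref{encoding} b), and so $S=0$ by Lemma \ref{two} b).
\qed

\medskip

\noindent {\bf Proof of Theorem \ref{main}.}
Let $f=f_P$ for $P=P_{u,v}$. By Theorem \ref{reduction} and Lemma \ref{word} a), $f$ is a coordinate if and only if it is a tame coordinate, and this happens if and only if $u=v$ in $\Pi$. This proves the first assertion.

Let $T$ be a nonzero T-ideal of $A_n$, and put $B=F\langle a,b\rangle$. Any nonzero element of $T$ is a polynomial identity of $A_n/T$, and hence of
$$Q=B/\big((r_1,r_2)+T\cap B\big).$$
If $Q\ne0$, then by Lemma \ref{two} a) it contains a nonzero homomorphic image of $S_{u,v}$. This contradicts Lemma \ref{word} b). So $Q=0$, that is, $1-\tau\in(r_1,r_2)$ for some $\tau\in T\cap B$. By Lemma \ref{encoding} a), $f$ is a tame coordinate modulo $T$.

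It remains to replace $f$ by a lift of $x_1$. By Lemma \ref{two} a) with $K=\mathbb Z$, the elements $r_1$, $r_2$ and $[a,b]$ generate the unit ideal of $\mathbb Z\langle a,b\rangle$. By enumeration we find $\tau_0$ in the ideal generated by $[a,b]$ such that $1-\tau_0\in(r_1,r_2)$. The polynomial
$$h=x_1-\tau_0(x_1-f)$$
has integer coefficients, is computable from $u$ and $v$, and is a lift of $x_1$. By Lemma \ref{encoding} a), it is the image of $f$ under a tame automorphism. So $h$ is a tame coordinate modulo every nonzero T-ideal. It is a coordinate, or equivalently a tame coordinate, exactly when $u=v$ in $\Pi$.
\qed

\medskip

\noindent {\bf Proof of Theorem \ref{line}.}
Apply Theorem \ref{reduction} to the presentation of Lemma \ref{dioph}. In \eqref{r2}, the polynomial $r_1$ does not depend on $\alpha$, and $r_2$ depends on it affinely. Hence $f_P=f_0+\alpha f_1$, where $f_0$ and $f_1$ have integer coefficients. This proves the first assertion.

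For the second, apply Lemma \ref{encoding} directly to the same presentation, which has, say, $m$ generators and $l$ relators. The relators are quadratic, so the resulting polynomial $f_0+\alpha f_1$ has degree at most $3$. For $n\ge2m+l+1$ it is a coordinate of $A_n$ exactly when the presented algebra is zero, that is, when $\alpha\in E$.
\qed

\medskip

\noindent {\bf Proof of Theorem \ref{quadratic}.}
The linear part of an automorphism is invertible, and affine automorphisms are tame. So we may assume that the automorphism has the form \eqref{normal}. There is a stage of size $n$: take $Z$ empty, $\xi=X$, $\eta=\Phi(X)$, $c=0$, $W=1$ and $N_i=L_i$. Applying Lemma \ref{freeze} $n$ times, we reach a stage of size $0$. There (S1) says that $X\sim Z\sim\Phi(X)$, so $\Phi$ is tame.
\qed

\begin{remark}\label{quadcoord}
Let $f=\gamma+\ell+\sum q_{ij}x_ix_j$, where $\gamma\in F$ and $\ell$ is a linear form. Let $U$ be the span of the linear forms $\sum_jq_{ij}x_j$ and $\sum_iq_{ij}x_i$. Then $f$ is a coordinate if and only if $\ell\notin U$.

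Indeed, if $\ell\notin U$, then after a linear change of variables $\ell=x_1$ and the quadratic part does not involve $x_1$. If $\ell\in U$, choose $p,p'\in F^n$ with
$$\ell+\sum q_{ij}(p_ix_j+p_j'x_i)=0.$$
The value of $f$ at the matrices $\left(\begin{smallmatrix}p_i&d_i\\0&p_i'\end{smallmatrix}\right)$ then has zero corner for every $d\in F^n$. For a component of an automorphism the corner takes all values, as in the proof of Lemma \ref{nilp}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} D. J. Anick, \emph{Diophantine equations, Hilbert series, and undecidable spaces}, Ann. of Math. {\bf 122} (1985).

\bibitem{BY1} A. Belov-Kanel and J.-T. Yu, \emph{On the lifting of the Nagata automorphism}, Selecta Math. {\bf 17} (2011); arXiv:1011.3349.

\bibitem{BY2} A. Belov-Kanel and J.-T. Yu, \emph{Stable tameness of automorphisms of $F\langle x,y,z\rangle$ fixing $z$}, Selecta Math. {\bf 18} (2012); arXiv:1102.3292.

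\bibitem{Bo} L. A. Bokut', \emph{Unsolvability of certain algorithmic problems in a class of associative rings}, Algebra i Logika {\bf 9} (1970), 137--144.

\bibitem{C} P. M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem{Cz} A. J. Czerniakiewicz, \emph{Automorphisms of a free associative algebra of rank $2$, I, II}, Trans. Amer. Math. Soc. {\bf 160} (1971); {\bf 171} (1972).

\bibitem{DL} W. Dicks and J. Lewin, \emph{A Jacobian conjecture for free associative algebras}, Comm. Algebra {\bf 10} (1982).

\bibitem{DY1} V. Drensky and J.-T. Yu, \emph{Automorphic equivalence problem for free associative algebras of rank two}, Internat. J. Algebra Comput. {\bf 17} (2007); arXiv:math/0606303.

\bibitem{DY2} V. Drensky and J.-T. Yu, \emph{Tame automorphisms fixing a variable of free associative algebras of rank three}, arXiv:math/0605044.

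\bibitem{ML} L. Makar-Limanov, \emph{Automorphisms of a free algebra with two generators}, Funct. Anal. Appl. {\bf 4} (1970).

\bibitem{MR} C. Manolescu and N. Rozenblyum, \emph{Undecidability problems for semifree DG algebras}, arXiv:2605.08122.

\bibitem{Mar} A. A. Markov, \emph{On the impossibility of certain algorithms in the theory of associative systems}, Dokl. Akad. Nauk SSSR {\bf 55} (1947).

\bibitem{Mat} Yu. V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{Mi} K. A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR {\bf 119} (1958).

\bibitem{MSY} A. A. Mikhalev, V. Shpilrain and J.-T. Yu, \emph{Combinatorial Methods: Free Groups, Polynomials, and Free Algebras}, Springer, 2004.

\bibitem{Po} E. L. Post, \emph{Recursive unsolvability of a problem of Thue}, J. Symbolic Logic {\bf 12} (1947).

\bibitem{R} K. Rusek, \emph{Polynomial automorphisms}, Preprint 456, Institute of Mathematics, Polish Academy of Sciences, 1989.

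\bibitem{Sch} A. H. Schofield, \emph{Representations of Rings over Skew Fields}, Cambridge University Press, 1985.

\bibitem{ShY} V. Shpilrain and J.-T. Yu, \emph{On generators of polynomial algebras in two commuting or non-commuting variables}, J. Pure Appl. Algebra {\bf 132} (1998).

\bibitem{Sm} M. K. Smith, \emph{Stably tame automorphisms}, J. Pure Appl. Algebra {\bf 58} (1989).

\bibitem{U1} U. U. Umirbaev, \emph{Some algorithmic questions concerning associative algebras}, Algebra and Logic {\bf 32} (1993).

\bibitem{U2} U. U. Umirbaev, \emph{The Anick automorphism of free associative algebras}, J. Reine Angew. Math. {\bf 605} (2007).

\bibitem{W} J. H. C. Whitehead, \emph{On equivalent sets of elements in a free group}, Ann. of Math. {\bf 37} (1936), 782--800.

\bibitem{Y} A. V. Yagzhev, \emph{On the algorithmic problem of recognizing automorphisms among endomorphisms of free associative algebras of finite rank}, Siberian Math. J. {\bf 21} (1980), 142--146.

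\end{thebibliography}

\end{document}
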